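\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vol}{\operatorname{vol}}

\title{The $k$-Opt Heuristic with Convex Edge Costs\\ Has Constant Approximation Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every constant $k$ the $k$-Opt heuristic for the Traveling Salesman Problem has unbounded
approximation ratio, already in the Euclidean plane. We show that this changes if the heuristic
compares sums of $\alpha$-th powers of edge lengths for some $\alpha>1$, while its output is still
judged by ordinary length. For $1<\alpha<2$ the 2-Opt heuristic then has constant approximation
ratio on Euclidean instances, with a constant that does not depend on the dimension. In each fixed
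dimension, suitable constants $\alpha$ and $k$ give the ratio $2+\varepsilon$, and the number 2 is
best possible. For arbitrary metrics on $n$ cities we obtain a constant ratio with $k=O(\log n)$,
which is the smallest possible order of $k$, and the ratio $2+\varepsilon$ with
polylogarithmic~$k$.
\end{abstract}

\section{Introduction}

An instance of the metric Traveling Salesman Problem (TSP) consists of $n$ cities and a metric $c$
on them, and one looks for a shortest cycle through all cities. In the \emph{Euclidean TSP} the
cities lie in $\mathbb{R}^d$. The metric TSP has a $3/2$-approximation
algorithm~\cite{Chr,Ser}, and the Euclidean TSP has an approximation scheme for fixed
$d$~\cite{Aro}. In practice, however, tours are mostly computed by local search. The basic method is
the \emph{$k$-Opt heuristic}, which exchanges up to $k$ tour edges at a time until no such exchange
is an improvement.

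This method has no constant worst-case guarantee. Brodowsky, Hougardy, and Zhong~\cite{BHZ} proved
that its approximation ratio in the plane is $\Theta(\log n/\log\log n)$ for every constant
$k\ge2$. So larger neighborhoods do not help, and one may ask whether any simple local search that
exchanges few edges at a time has a constant ratio.

We show that one small change suffices. For $\alpha\ge1$, the \emph{$(k,\alpha)$-Opt heuristic}
starts from any tour and uses the same exchanges as $k$-Opt, but it accepts an exchange if it
decreases $\sum_e c(e)^\alpha$. Thus $\alpha=1$ gives the usual heuristic. Approximation ratios
always refer to the ordinary length $\sum_e c(e)$.

\begin{theorem}\label{thm:two}
\begin{enumerate}
\item[(a)] For $1<\alpha<2$ the approximation ratio of $(2,\alpha)$-Opt on Euclidean instances of
arbitrary dimension is bounded by a constant that depends only on $\alpha$.
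\item[(b)] For every $\alpha>1$ and every $D$ the approximation ratio of $(2,\alpha)$-Opt on metrics
of doubling dimension at most $D$ is bounded by a constant.
\end{enumerate}
\end{theorem}

Subsets of $\mathbb{R}^d$ with any norm have doubling dimension $O(d)$. So in the plane one may
simply run 2-Opt on the squared distances. For large $k$ we can determine the best ratio exactly.

\begin{theorem}\label{thm:k}
For every $\varepsilon>0$ and every $D$ there are constants $\alpha>1$ and $k$ such that
$(k,\alpha)$-Opt has approximation ratio at most $2+\varepsilon$ on metrics of doubling dimension at
most $D$.
\end{theorem}

If $k$ may grow slowly, no assumption on the metric is needed.

\begin{theorem}\label{thm:metric}
\begin{enumerate}
\item[(a)] For every $\alpha>1$ and $k\ge6\lceil\log_2n\rceil$ the approximation ratio of
$(k,\alpha)$-Opt for the metric TSP is bounded by a constant that depends only on $\alpha$.
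\item[(b)] For every $\varepsilon>0$ there are $\alpha>1$ and $C$ such that for
$k\ge C(\log_2 n)^C$ this ratio is at most $2+\varepsilon$.
\end{enumerate}
\end{theorem}

The following lower bounds complement these results.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] For all constants $\alpha\ge1$ and $k$ the approximation ratio of $(k,\alpha)$-Opt in the
Euclidean plane is at least $2$.
\item[(b)] For $\alpha=1$ and for $\alpha\ge2$ the ratio of $(2,\alpha)$-Opt on Euclidean instances
of arbitrary dimension is unbounded.
\item[(c)] On metric instances with at most $n$ cities the ratio of $(k,\alpha)$-Opt is unbounded if
$\alpha\ge1$ and $k=o(\log n)$, and also if $\alpha=1$ and $k=O(\log n)$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:two}, \ref{thm:k}, and~\ref{thm:metric}(a) remain true if the heuristic ignores
very small improvements. It then stops after $O(n^{1+\alpha})$ exchanges, for every initial tour and
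every pivot rule. The exchanges needed for Theorem~\ref{thm:metric}(a) can be found in polynomial
time. Our results are statements about local search and do not improve the best ratios achievable by
other algorithms. We have not tried to optimize the constants, which are large.

\subparagraph*{Related Results.}
Chandra, Karloff, and Tovey~\cite{CKT} proved an upper bound of $O(\log n)$ for 2-Opt in fixed
dimension and a lower bound of $\Omega(\log n/\log\log n)$ in the plane. For the metric TSP the
ratio of 2-Opt is $\sqrt{n/2}$~\cite{HZZ}, and that of $k$-Opt is $O(n^{1/k})$~\cite{Zho}. A remark
in~\cite{BHZ} infers a constant ratio for $k=\Omega(\log n)$ from the latter bound. However, that
bound is proved for constant $k$ only, and Theorem~\ref{thm:lower}(c) shows that the conclusion
needs $\alpha>1$. For uniformly random points, local search achieves a constant ratio~\cite{CKT} and
even $1+\varepsilon$~\cite{CM}. We know of no earlier constant worst-case bound for a local search
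that starts from an arbitrary Euclidean tour and exchanges a bounded number of edges at a time.

Guiding a local search by an auxiliary objective is known as non-oblivious local search~\cite{KMSV}.
Berman~\cite{Ber} used squared weights in this way for independent sets in claw-free graphs. For the
TSP, local search on transformed distances, including powers, has been studied experimentally under
the name of smoothing~\cite{GH,CGW}. D'Achille, Mattesini, and Trevisan~\cite{DMT} use the 2-Opt
inequality for power costs to control long edges of optimal tours on random points.

Our Lemma~\ref{lem:hollow} is a relative, valid in all metric spaces, of the analyst's traveling
salesman theorem~\cite{Jon,Sch} and of the isolation property of~\cite{DNS}. Paying for edges scale
by scale from a decreasing potential is an idea from the theory of light spanners, see for
example~\cite{BLW}. Other known tools are credited where we use them.

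\subparagraph*{Organization of the paper.}
If $\alpha>1$, it pays to split an edge near its midpoint. Therefore the edges of a locally optimal
tour have no city near their midpoint, with exceptions that we can control. After the preliminaries
in Section~\ref{sec:prelim}, we show in Section~\ref{sec:skeleton} that a minimum spanning tree can
pay for such edges on all scales at once, provided that they are well separated. This gives
Theorem~\ref{thm:two} in Section~\ref{sec:two}. In Section~\ref{sec:k} we prove Theorem~\ref{thm:k}
by comparing $\alpha$-th powers below each length threshold and integrating over the threshold.
Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:metric} treats arbitrary
metrics.

\section{Convex Costs and Stable Tours}\label{sec:prelim}

Let $(V,c)$ be a metric space with $n\ge3$ cities and diameter $\Delta$. Let $T$ be a minimum
spanning tree and $S^*$ a shortest tour, so $\Delta\le c(T)\le c(S^*)$. We write
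\[ f(e):=c(e)^\alpha \qquad\text{and}\qquad \delta:=\alpha-1, \]
and call $c(e)$ the \emph{length} and $f(e)$ the \emph{cost} of $e$. Both are extended additively to
multisets of edges.

A \emph{$k$-move} turns a tour $S$ into a tour that contains all but at most $k$ edges of $S$. Tours
are oriented, so that replacing two disjoint edges $(a,b)$ and $(x,y)$ by $\{a,x\}$ and $\{b,y\}$ is
always a 2-move. A tour is \emph{$(k,\alpha)$-optimal} if no $k$-move decreases its cost. Given
$0<\theta<1$, we call it \emph{$k$-stable} if no $k$-move decreases its cost by more than
\[ \sigma:=(\theta^2\Delta/n)^\alpha . \]
Every $(k,\alpha)$-optimal tour is $k$-stable, and a $k$-stable tour is computed as follows.\medskip

\framebox{\parbox{11.5cm}{
{\bfseries $(k,\alpha)$-Opt Heuristic with Tolerance $\theta$}\\[1mm]
1~ let $S$ be any tour\\
2~ \texttt{while} some $k$-move decreases $f(S)$ by more than $\sigma$\\
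3~ \qquad apply such a move to $S$\\
4~ \texttt{return} $S$}}\medskip

Since every tour has cost at most $n\Delta^\alpha$, this takes at most
$\theta^{-2\alpha}n^{1+\alpha}$ moves. We prove Theorems~\ref{thm:two}, \ref{thm:k},
and~\ref{thm:metric}(a) for stable tours and a sufficiently small constant $\theta$.

The letter $\ell$ always denotes an integer power of two. A pair of cities has \emph{scale} $\ell$
if its length lies in $[\ell,2\ell)$. A scale, or an edge of that scale, is \emph{relevant} if
$\theta\Delta/n\le\ell\le\Delta$. For relevant $\ell$ we have $\sigma\le(\theta\ell)^\alpha$. The
irrelevant edges of a tour have total length at most $2\theta c(T)$. If $N_F(x)$ denotes the number
of edges of length at least $x$ in $F$, then summing a geometric series for each edge gives
\begin{equation}\label{eq:sum}
\sum_\ell \ell\,N_F(a\ell)\le 2c(F)/a\qquad\text{for all }a>0.
\end{equation}

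A set is \emph{$s$-separated} if its points have pairwise distance at least $s$. A metric has
\emph{doubling dimension} at most $D$ if each ball is covered by $2^D$ balls of half the radius.
For $R\ge s$, a ball of radius $R$ is then covered by $(2R/s)^D$ balls of radius $s$, and its
$s$-separated subsets have at most $(6R/s)^D$ points.

\begin{lemma}\label{lem:packing}
Let $S$ be 2-stable in a metric of doubling dimension at most $D$, let $\ell$ be relevant, and let
$R\ge1$. A ball of radius $R\ell$ contains the tails of at most $(192R)^D$ edges of $S$ of scale
$\ell$.
\end{lemma}
\begin{proof}
Cover the ball by $(8R)^D$ balls of radius $\ell/4$. For each of them, cover the heads of the
corresponding edges by $24^D$ balls of radius $\ell/4$. If two edges had their tails in the same
small ball and their heads in the same small ball, the 2-move on them would gain at least
$2\ell^\alpha-2(\ell/2)^\alpha\ge\ell^\alpha>\sigma$.
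\end{proof}

We also need the Moore bound. Loops and pairs of parallel edges count as cycles.

\begin{lemma}\label{lem:moore}
Let a multigraph have $N\ge1$ vertices and at least $2N$ edges, and let $h\ge1$ be an integer. Then
it has a cycle with at most $2h$ edges, or some vertex has more than $2^h$ vertices within $h$
steps. In particular, if $N\le n$, it has a cycle with at most $2\lceil\log_2n\rceil$ edges.
\end{lemma}
\begin{proof}
We may assume that there are no loops. Repeatedly deleting vertices of degree at most two leaves a
nonempty graph of minimum degree at least three. Run breadth-first search in it to depth $h$.
\end{proof}

\section{The Skeleton Lemmas}\label{sec:skeleton}

In this section we view a connected graph $G$ on $V$ as a metric space in which each edge $e$ is an
interval of length $c(e)$. An \emph{$r$-skeleton} of $G$ is a tree $C\subseteq G$, formed by
finitely many closed parts of edges, such that every city has distance less than $r$ from $C$ in
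$G$. We write $c(C)$ for its length and $M(G,r)$ for the infimum of these lengths.

The value $M(G,r)$ does not increase when $r$ grows or edges are added to $G$, and it is at most
$c(T)$ if $T\subseteq G$. To bound it from above we may use a connected set instead of a tree, since
cycles can be broken by removing arbitrarily short intervals. We will use two operations that
shorten a skeleton at the price of a larger $r$. A tree consisting of one point is said to have one
leaf.

\begin{lemma}\label{lem:erosion}
Let $C$ be a tree of diameter at least $2\rho$. There is a subtree $C'$ such that every point of $C$
is within distance $\rho$ of $C'$ and $c(C')\le c(C)-\rho L$, where $L$ is the number of leaves of
$C'$.
\end{lemma}
\begin{proof}
Let $C'$ be the set of midpoints of paths of length $2\rho$ in $C$. This set is nonempty and closed,
and it contains the path between any two of its points. If some $x\in C$ had distance more than
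$\rho$ from its nearest point $y\in C'$, then the points slightly beyond $y$ in the direction of $x$
would belong to $C'$ as well. Finally, at each leaf of $C'$ starts a path of length $\rho$ that
otherwise avoids $C'$, and these paths are disjoint.
\end{proof}

\begin{lemma}\label{lem:chords}
Let $x_1,y_1,\dots,x_m,y_m$ be points of a tree $C$. Assume that, in the metric of $C$, the $x_i$
are $100\rho$-separated and each $x_i$ has distance at least $100\rho$ from $y_i$. Join each $x_i$
to $y_i$ by an additional path of length at most $\rho$. Then the resulting space has a connected
subset of length at most $c(C)-\rho m/4$ that is within distance $3\rho$ of every point of $C$.
\end{lemma}
\begin{proof}
Let $m\ge1$ and take $C'$ and $L$ from Lemma~\ref{lem:erosion}. If $L\ge m$, we are done. Otherwise
let $x_i',y_i'$ be the points of $C'$ nearest to $x_i,y_i$. Call these points and the leaves and
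branch points of $C'$ \emph{nodes}. There are at most $4m$ nodes, and they cut $C'$ into arcs. An
arc is \emph{long} if its length is at least $4\rho$. Deleting the interiors of the long arcs leaves
components that we call \emph{blocks}.

The open balls of radius $49\rho$ around the $x_i'$ are disjoint, so at least $m/2$ of them contain
at most eight nodes. For such an $i$ the block of $x_i'$ has at most eight nodes, as otherwise nine
of its nodes would be within distance $32\rho$ of $x_i'$. Hence this block lies in the ball. It
contains neither $y_i'$ nor any other $x_j'$.

Regard these pairs $(x_i',y_i')$ as edges between blocks. They are not loops and they touch at least
$m/2$ blocks, so they contain a forest with $p\ge m/4$ edges. The long arcs form a spanning tree on
the blocks. We can therefore extend the forest to a spanning tree that uses all but $p$ long arcs.
Remove an open interval of length $4\rho$ from each unused long arc, and add for each forest edge a
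path of length at most $3\rho$ from $x_i'$ to $y_i'$. The result is connected, has length at most
$c(C')-p\rho$, and is within distance $2\rho$ of every point of $C'$.
\end{proof}

Fix $0<\gamma\le1/8$. A city $v$ is a \emph{midpoint} of the pair $\{a,b\}$ if
\[ \max\{c(a,v),c(v,b)\}\le(1/2+\gamma)\,c(a,b). \]
A pair without a midpoint is \emph{hollow}. The next lemma is the main result of this section. It
holds in every metric space.

\begin{lemma}\label{lem:hollow}
For each $\ell\le\Delta$ let $Z_\ell,W_\ell\subseteq V$, where $Z_\ell$ is $\gamma\ell$-separated.
Assume that each city of $Z_\ell$ belongs to a hollow pair of scale $\ell$ or is within distance
$3\ell/2$ of $W_\ell$. Then, for a constant $C_\gamma$ depending only on $\gamma$,
\[ \sum_\ell\ell|Z_\ell|\le C_\gamma\Big(c(T)+\sum_\ell\ell|W_\ell|\Big). \]
\end{lemma}
\begin{proof}
Let $G_r$ consist of $T$ and all pairs shorter than $r$, and put $M(r):=M(G_r,r)$. This is a
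nonincreasing function with values in $[0,c(T)]$. Fix $\ell$ and put $r:=\gamma\ell/8$. We claim
that
\begin{equation}\label{eq:drop}
\ell|Z_\ell|\le O(\gamma^{-2})\big(M(r)-M(256\ell)+\ell N_T(r)+\ell|W_\ell|\big).
\end{equation}
The differences $M(r)-M(256\ell)$ sum over all $\ell$ to $O(\log(1/\gamma))\,c(T)$. So the lemma
follows from~\eqref{eq:drop} and~\eqref{eq:sum}.

Let $C$ be any $r$-skeleton of $G_r$ and put $g:=c(C)-M(256\ell)$. The diameter of $C$ is at least
$\Delta-2r\ge2r$. Lemma~\ref{lem:erosion} yields a $2r$-skeleton $C'$ with $L\le g/r$ leaves. For
each city $v$ fix a point $v'\in C'$ at distance less than $2r$ in $G_r$. The points $z'$ with
$z\in Z_\ell$ are $(\gamma\ell/2)$-separated in $C'$.

Mark the leaves and branch points of $C'$, and also all points of $C'$ that are ends of edges of $T$
of length at least $r$. There are at most $2L+2N_T(r)$ marks, and they cut $C'$ into at most as many
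arcs. Hence only $O((L+N_T(r))/\gamma)$ of the points $z'$ are within distance $800\ell$ of a mark in
$C'$. For every other $z\in Z_\ell$, the ball of radius $800\ell$ around $z'$ in $C'$ is an arc
without marks. Among these cities choose a maximal set $Y$ whose points $z'$ are
$800\ell$-separated in $C'$. Then
\begin{equation}\label{eq:Y}
|Z_\ell|=O\big((L+N_T(r)+|Y|)/\gamma\big).
\end{equation}
We divide $Y$ into three classes.

The class $Y_1$ consists of those $z$ for which there is a city $u$ with $c(z,u)\le3\ell$ such that
$z'$ and $u'$ have distance at least $400\ell$ in $C'$. The path from $z'$ via $z$ and $u$ to $u'$
lies in $G_{256\ell}$ and has length at most $4\ell$. Lemma~\ref{lem:chords}, applied to $C'$ with
$\rho=4\ell$, gives $\ell|Y_1|\le g$.

The cities of $Y\setminus Y_1$ have pairwise distance more than $3\ell$ in the metric $c$. Let $Y_2$
consist of those that are within distance $3\ell/2$ of $W_\ell$. Then $|Y_2|\le|W_\ell|$.

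Each city $z$ of the remaining class $Y_3$ lies in a hollow pair $\{z,u\}$ of scale $\ell$, and the
path $P_z$ from $z'$ to $u'$ in $C'$ is shorter than $400\ell$. The unmarked arc around $z'$ meets no
edge of length at least $r$. Otherwise it would lie inside this edge, and $z'$ would be at distance
at least $800\ell$ from all cities. So some city $v$ is within distance $r$ of the middle of $P_z$.
If $c(P_z)\le(1+\gamma)c(z,u)$, then both $c(z,v)$ and $c(v,u)$ are at most
\[ (1+\gamma)\,c(z,u)/2+3r\le(1/2+\gamma)\,c(z,u), \]
although $\{z,u\}$ is hollow. Thus replacing $P_z$ by the path from $z'$ via $z$ and $u$ to $u'$
saves at least $\gamma\ell-4r=\gamma\ell/2$. The paths $P_z$ are disjoint and contain no branch
points. We can therefore replace all of them at once, and we obtain a connected subset of
$G_{256\ell}$ within distance $200\ell+2r$ of all cities. Hence $\gamma\ell|Y_3|/2\le g$.

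Inserting these bounds into~\eqref{eq:Y} and letting $c(C)$ tend to $M(r)$ proves~\eqref{eq:drop}.
\end{proof}

\section{Proof of the Upper Bound for the 2-Opt Heuristic}\label{sec:two}

Let $\alpha>1$. We choose $\gamma\le1/8$ so small that
\begin{equation}\label{eq:gamma}
2(1/2+3\gamma)^\alpha+\gamma^\alpha<1,
\end{equation}
and we let $\theta\le\gamma$.

\begin{proposition}\label{prop:net}
Let $S$ be a 2-stable tour in any metric. For each relevant $\ell$ let $Z_\ell$ be a
$\gamma\ell$-separated set of ends of edges of $S$ of scale $\ell$. Then for every integer $q\ge1$
\[ \sum_\ell\ell|Z_\ell|\le C'_\gamma\big(q\,c(T)+c(S)/q\big), \]
where $C'_\gamma$ depends only on $\gamma$.
\end{proposition}
\begin{proof}
Fix a relevant $\ell$. Call a city $v$ \emph{blocked} if every city within distance $\gamma\ell$ of
$v$ has an outgoing edge in $S$ that is longer than $\gamma\ell$.

Every midpoint $v$ of an edge $e=(a,b)$ of $S$ of scale $\ell$ is blocked. Otherwise $S$ has an edge
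$(x,y)$ with $c(v,x)\le\gamma\ell$ and $c(x,y)\le\gamma\ell$. Both $x$ and $y$ are within distance
$(1/2+3\gamma)c(e)<c(e)$ of both $a$ and $b$. So the two edges are disjoint, and
by~\eqref{eq:gamma} the 2-move on them gains more than $(\gamma\ell)^\alpha\ge\sigma$.

Let $W_\ell$ be a maximal set of blocked cities with pairwise distance more than $2\gamma\ell$. If
an edge of $S$ of scale $\ell$ is not hollow, its ends are within distance
$(1+4\gamma)\ell\le3\ell/2$ of $W_\ell$. Thus Lemma~\ref{lem:hollow} applies, with empty sets for
the irrelevant scales.

The balls of radius $\gamma\ell$ around the cities of $W_\ell$ are disjoint. Since $\ell\le\Delta$,
some path of $T$ leads from the center of such a ball to its outside. So the ball contains an end of
an edge of $T$ of length at least $\gamma\ell/q$, or it contains at least $q$ cities. As its center
is blocked, we get
\[ |W_\ell|\le2N_T(\gamma\ell/q)+N_S(\gamma\ell)/q . \]
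By~\eqref{eq:sum} this gives $\sum_\ell\ell|W_\ell|\le4q\,c(T)/\gamma+2c(S)/(\gamma q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $S$ be 2-stable. For relevant $\ell$ let $Z_\ell$ be a maximal $\gamma\ell$-separated set of
tails of edges of $S$ of scale $\ell$. Suppose that at most $m$ edges of scale $\ell$ have their
tail within distance $\gamma\ell$ of any given city. Then Proposition~\ref{prop:net} gives
\[ c(S)\le2c(T)+2m\sum_\ell\ell|Z_\ell|\le2c(T)+2mC'_\gamma\big(q\,c(T)+c(S)/q\big). \]
With $q=\lceil4mC'_\gamma\rceil$ this bounds $c(S)/c(T)$ in terms of $m$ and $\gamma$. For part~(b),
Lemma~\ref{lem:packing} provides a suitable $m$.

For part~(a) we use that $\alpha<2$. By compactness there is $\beta=\beta(\alpha)>0$ with
\[ (s^\alpha+t^\alpha)^{1/\alpha}\ge(s^2+t^2)^{1/2}+2\beta\qquad\text{for all }s,t\in[1,2]. \]
We require in addition that $\gamma\le\beta/5$. Let $(a,b)$ and $(x,y)$ be two edges of $S$ of scale
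$\ell$ with $\|a-x\|\le2\gamma\ell$, and put $u:=b-a$ and $v:=y-x$. The two edges are disjoint, so
stability gives
\[ \|u\|^\alpha+\|v\|^\alpha\le\|a-x\|^\alpha+\|b-y\|^\alpha+(\gamma\ell)^\alpha
   \le\big(\|u-v\|+5\gamma\ell\big)^\alpha . \]
Hence $\|u-v\|\ge(\|u\|^2+\|v\|^2)^{1/2}+\beta\ell$, and squaring yields
$\langle u,v\rangle\le-\beta\ell^2$. If $m$ vectors of length at most $2\ell$ pairwise satisfy this
inequality, the squared length of their sum is at most $4m\ell^2-m(m-1)\beta\ell^2$. Therefore
$m\le1+4/\beta$ in every dimension.
\end{proof}

\section{Proof of the Upper Bound for the \texorpdfstring{$k$}{k}-Opt Heuristic}\label{sec:k}

For a tour $S$ let $\lambda(v)$ be the length of the longer edge of $S$ at $v$. Note that
$\sum_v\lambda(v)\le2c(S)$. A \emph{repair} of a set $X$ of edges of $S$ is a multiset $H$ of pairs
of cities such that the multigraph $S-X+H$ on $V$ is connected and has even degrees.

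If a graph $F$ connects the two ends of each edge of $X$, then $X$ has a repair that uses each edge
of $F$ at most twice. Indeed, route the edges of $X$ in a spanning forest of $F$. Take a forest edge
once if it is used an odd number of times, and twice otherwise.

The costs do not satisfy the triangle inequality, so shortcutting a repair needs some care. We use
Hall's theorem in the manner of An, Kleinberg, and Shmoys~\cite{AKS}.

\begin{lemma}\label{lem:repair}
Let $S$ be $k$-stable, let $H$ be a repair of $X$ with at most $k/4$ edges, and let $U$ be the set
of ends of edges of $H$. Then
\[ f(X)\le10^\delta f(H)+2(10^\delta-1)\sum_{v\in U}\lambda(v)^\alpha+\sigma . \]
If $S$ is $(k,\alpha)$-optimal, the term $\sigma$ can be omitted.
\end{lemma}
\begin{proof}
All ends of edges of $X$ lie in $U$. By deleting cycles that avoid a fixed spanning forest of $H$,
we may assume that $H$ is a union of two forests. Then any $j$ cities span at most $3j$ edges of
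$S-X+H$.

Consider an Euler tour of $S-X+H$ as a cyclic sequence of visits. Cities outside $U$ are visited
once. Split each maximal run of visits to $U$ into groups of four consecutive visits and a remainder
of at most three. Any $j$ groups contain $3j$ different edges and hence at least $j$ different
cities. By Hall's theorem we can select one visit from each group so that no city is selected twice.
Extend this selection to exactly one visit per city, and let $S'$ be the resulting tour.

Consecutive selected visits are at most ten steps apart. By convexity, each edge of $S'$ costs at
most $10^\delta$ times as much as the walk it replaces. Let $S_U$ be the set of edges of $S$ with an
end in $U$. All other edges of $S$ are kept, and $|S_U|\le2|U|\le k$. Therefore
\[ f(S)-\sigma\le f(S')\le f(S\setminus S_U)+10^\delta\big(f(S_U\setminus X)+f(H)\big). \]
The claim follows because $f(S_U)\le2\sum_{v\in U}\lambda(v)^\alpha$.
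\end{proof}

We will take our repairs from a graph that is hardly longer than $T$ but contains short paths. For
arbitrary metrics, graphs of this kind are known with $t=O(\varepsilon^{-1}\log n)$~\cite{FS}.

\begin{lemma}\label{lem:spanner}
For all $\varepsilon>0$ and $D$ there is a $t\ge1$ such that every metric of doubling dimension at
most $D$ has a graph $G$ with $c(G)\le(1+\varepsilon)c(T)$ in which any two cities $a,b$ are joined
by a path of length at most $t\,c(a,b)$ with no edge longer than $c(a,b)$.
\end{lemma}
\begin{proof}
Let $t:=B^2$ for a large number $B$, and let $G$ be the greedy spanner~\cite{ADDJS}: scan the pairs
by nondecreasing length and add $\{a,b\}$ if the current distance between $a$ and $b$ exceeds
$t\,c(a,b)$. Then the required paths exist, and $G$ contains a minimum spanning tree, which we take
as $T$. Every cycle of $G$ is more than $t$ times as long as its longest edge.

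Fix $\ell$ and put $\rho:=B\ell$. Let $G^\ell$ consist of $T$ and the edges of $G$ shorter than
$\ell$. Let $E_\ell$ be the set of edges of $G-T$ of scale $\ell$. Among their ends choose a maximal
set $Z_\ell$ that is $302\rho$-separated in $G^\ell$.

We first show that $|E_\ell|\le2|Z_\ell|$. Moving each end to a city of $Z_\ell$ that is nearest in
$G^\ell$ turns $E_\ell$ into a multigraph on $Z_\ell$. A cycle with $j$ edges in it gives a closed
walk of length at most $605\rho j$ in $G$ that uses some edge of $E_\ell$ exactly once. This walk
contains a cycle through that edge, so $j>B/605$. If $|E_\ell|>2|Z_\ell|$, then
Lemma~\ref{lem:moore} with $h=\lfloor B/1210\rfloor$ yields more than $2^h$ cities of $Z_\ell$ in a
ball of radius $605\rho h\le t\ell$. They are $(\ell/t)$-separated in the metric $c$, because a path
of $G$ shorter than $\ell$ lies in $G^\ell$. Hence $2^h\le(6B^4)^D$, which is false for large $B$.

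Next let $C$ be a $\rho$-skeleton of $G^\ell$. For each $z\in Z_\ell$ choose an edge
$\{z,u\}\in E_\ell$. The distance between $z$ and $u$ in $G^\ell$ exceeds $t\ell\ge302\rho$. The
points of $C$ nearest to $z$ and to $u$ are joined by a path of length at most $3\rho$ in
$G^{2\ell}$. So Lemma~\ref{lem:chords} applies with $3\rho$ in place of $\rho$, and it gives
\[ M(G^\ell,B\ell)-M(G^{16\ell},16B\ell)\ge\tfrac34B\ell|Z_\ell| . \]
The left-hand sides sum to at most $4c(T)$. Thus
$c(G)-c(T)\le\sum_\ell4\ell|Z_\ell|\le22\,c(T)/B$.
\end{proof}

To pass from costs back to lengths we use the identity
\begin{equation}\label{eq:integral}
\int_x^\infty\delta\tau^{-1-\delta}\,d\tau=x^{-\delta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Let $\varepsilon$ be small and $\theta:=\varepsilon$. We show that
$c(S)\le(2+O(\varepsilon))c(T)$ for every $k$-stable tour $S$. Take $t$ and $G$ from
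Lemma~\ref{lem:spanner}, and put $P:=(384t)^D$ and $Q:=8P/\varepsilon$. Choose first $\delta>0$ and
then $K$ such that
\[ 10^\delta\le1+\varepsilon,\qquad 4(10^\delta-1)Q^\delta\le\varepsilon,\qquad
   t(2/K)^\delta\le\varepsilon . \]
The constant $k$ will be chosen last.

Call a relevant edge $e$ of $S$ \emph{exposed} if some city $v$ within distance $t\,c(e)$ of its
tail has $\lambda(v)>Q\,c(e)$. By Lemma~\ref{lem:packing}, a city $v$ exposes at most $P$ edges of
each scale, and their total length is at most $4P\lambda(v)/Q$. So the set $E$ of relevant edges
that are not exposed satisfies
\begin{equation}\label{eq:E}
c(E)\ge(1-\varepsilon)c(S)-2\varepsilon c(T).
\end{equation}

For $e\in E$ take the path between its ends given by Lemma~\ref{lem:spanner}. Keep its edges of
length at least $c(e)/K$. Cut each maximal run of shorter edges into subpaths of length at most
$2c(e)/K$, of which all but the last have length at least $c(e)/K$. Replace each subpath by a single
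edge, called a \emph{shortcut}. The resulting path $P_e$ has at most $2tK+1$ edges. Its shortcuts
have total cost at most $(2c(e)/K)^\delta\,t\,c(e)\le\varepsilon f(e)$.

Fix $\tau>0$ and let $E(\tau):=\{e\in E:\tau/K<c(e)\le\tau\}$. Call two of these edges adjacent if
their paths share a city. The edges within $j\ge1$ steps of a given edge have their tails in a ball
of radius $2t\tau j$. By Lemma~\ref{lem:packing}, their total cost is at most $C_0j^D$ times the cost
of the given edge, where $C_0$ depends only on the constants chosen so far.

Now we use ball growing~\cite{Awe}. Start a breadth-first search from any edge of $E(\tau)$, and
stop as soon as the next layer costs at most $\varepsilon$ times as much as the set collected so
far. Output this set, delete it together with the next layer, and repeat. A search can collect $j$
layers only if $(1+\varepsilon)^j\le C_0j^D$. So we obtain sets $X_1,X_2,\dots$ of bounded size with
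$\sum_if(X_i)\ge(1-\varepsilon)f(E(\tau))$, and paths belonging to different sets share no city.

The paths of the edges of $X_i$ give a repair of $X_i$ of bounded size. We choose $k$ so large that
Lemma~\ref{lem:repair} applies to it. On these paths every edge of $G$ that was kept has length at
most $\tau$, and every city has $\lambda(v)\le Q\tau$. Moreover $\sigma\le\varepsilon f(X_i)$.
Summing over $i$ we get
\[ (1-O(\varepsilon))\,f(E(\tau))\le2(1+\varepsilon)\sum_{g\in G:\,c(g)\le\tau}f(g)
   +2(10^\delta-1)\sum_{v:\,\lambda(v)\le Q\tau}\lambda(v)^\alpha . \]
Multiply by $\delta\tau^{-1-\delta}$ and integrate over $\tau>0$. By~\eqref{eq:integral},
\[ (1-O(\varepsilon))(1-K^{-\delta})\,c(E)\le2(1+\varepsilon)c(G)
   +2(10^\delta-1)Q^\delta\sum_v\lambda(v)\le2(1+\varepsilon)^2c(T)+\varepsilon c(S). \]
Together with~\eqref{eq:E} and $K^{-\delta}\le\varepsilon$ this proves the theorem.
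\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

For $\alpha=1$, parts~(a) and~(b) of Theorem~\ref{thm:lower} follow from the planar lower bound
$\Omega(\log n/\log\log n)$ of~\cite{BHZ}, which holds for every constant $k$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a) for $\alpha>1$]
Let the cities $1,\dots,n$ be the corners of a regular polygon with side length one, where $n$ is
even and large. The tour $S=(1,3,\dots,n-1,n,n-2,\dots,2)$ has length $(2-o(1))n$, while the polygon
has length $n$. We show that $S$ is $(k,\alpha)$-optimal.

An edge \emph{covers} the sides on the shorter boundary arc between its ends. Let $f_j$ be the cost
of an edge that covers $j$ sides. Then $f(S)=nf_2-2(f_2-f_1)$. Suppose that a $k$-move yields a
cheaper tour $S'$. Each new edge costs at most $k2^\alpha$, so it has length at most $2k$ and covers
at most $4k$ sides. As $f_j\to j^\alpha$ for $n\to\infty$, strict convexity gives
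\[ f_j\ge f_2+(j-2)(f_2-f_1)\qquad\text{for }1\le j\le4k\text{ and large }n. \]
In any tour, the numbers of edges covering the individual sides all have the same parity. For $S$
they are even. The move changes at most $8k^2<n$ of them, so they are even for $S'$ too. At most one
side is uncovered, as $S'$ is connected. Hence the values $j$ of the $n$ edges of $S'$ sum to at
least $2n-2$. This gives $f(S')\ge f(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b) for $\alpha\ge2$]
Take an Euler tour of the hypercube graph on $\{0,1\}^d$ for even $d$. Create one city for each of
its $n=d2^{d-1}$ visits, and let $S$ traverse them in this order. Displace every city slightly along
a new coordinate axis of its own, so that squared distances equal Hamming distances plus a small
$\eta>0$.

For two edges $(a,b)$ and $(x,y)$ of $S$, the Hamming distances of $a,x$ and of $b,y$ have an even
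sum, since the hypercube is bipartite. The sum is nonzero, since no edge is traversed twice. The
function $s\mapsto(s+\eta)^{\alpha/2}$ is convex and increasing, so $S$ is $(2,\alpha)$-optimal. We
have $c(S)\ge n$, whereas a Hamiltonian cycle of the hypercube gives a tour whose length tends to
$2^d$ as $\eta\to0$. So the ratio is at least $d/2$.
\end{proof}

For part~(c) we adapt the high-girth instances of~\cite{CKT} and the layered instances
of~\cite{CKT,BHZ}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Let $G$ be a graph with edge lengths and $G_0$ a connected spanning Eulerian subgraph. Assume:
\begin{quote}
($*$) On every cycle of $G$, any set of at most $k$ edges of $G_0$ makes up at most half of the
length.
\end{quote}
Create one city for each visit of an Euler tour of $G_0$, and let $S$ traverse them in this order.
The distance of two cities is their distance in $G$ plus a small $\eta>0$. Consider a $k$-move that
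removes $X\subseteq E(G_0)$, and represent its new edges by shortest paths in $G$. The sum modulo
two of $X$ and these paths is an edge-disjoint union $Z$ of cycles. The paths contain $X\setminus Z$
and $Z\setminus X$, and by~($*$) the latter set is at least as long as $Z\cap X$. Hence $S$ is
$(k,1)$-optimal. If all edges of $G$ have length one, then Jensen's inequality shows that $S$ is
$(k,\alpha)$-optimal for all $\alpha\ge1$. As $\eta\to0$, a shortest tour is in the limit at most
twice as long as a minimum spanning tree of $G$.

For even $h\ge4$ there is a connected $h$-regular graph of girth at least $2k$ with at most $h^{2k}$
vertices~\cite{ES}. Taking it as $G=G_0$ gives at most $h^{2k+1}$ cities and ratio at least $h/4$.
This proves the claim for $k=o(\log n)$.

For the second claim fix $L$ and let $q\ge\max\{2k,L\}$ be an integer. For $j=1,\dots,L$, layer $j$
is a cycle through the multiples of $q^{-2j}$ on the circle $\mathbb{R}/\mathbb{Z}$, with edges of
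length $q^{-2j}$. The layers share only the vertex $0$, and together they form $G_0$. To obtain $G$,
join each vertex $x\ne0$ of layer $j<L$ to the vertex $x$ of layer $j+1$ by an edge of length
$q^{-2j-1}$.

We check~($*$). If the projection of a cycle covers the whole circle, its length is at least
$1\ge2kq^{-2}$. Otherwise it covers almost every point an even number of times. Let $j$ be the first
layer in which it has an edge, and let $a$ be its length within that layer. The cycle must use an
edge from layer $j$ to layer $j+1$, so its length is at least $2a+q^{-2j-1}$. Any $k$ of its edges
in $G_0$ have length at most $a+kq^{-2j-2}$, which proves~($*$).

Here $G_0$ has length $L$, and $G$ has a spanning tree of length at most $1+L/q\le2$. So the ratio
is at least $L/4$. Since $n\le2q^{2L}$, the condition $q\ge2k$ holds for $k=O(\log n)$ and large $q$.
\end{proof}

\section{Extension to Arbitrary Metrics}\label{sec:metric}

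In an arbitrary metric Lemma~\ref{lem:packing} is not available. We replace it by moves along the
short cycles provided by Lemma~\ref{lem:moore}.

\subsection{A Constant Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:metric}(a)]
Choose $\theta\le\gamma\le1/8$ such that~\eqref{eq:gamma} holds and
\begin{equation}\label{eq:gamma2}
(2\gamma)^\alpha+2\big((8+2\gamma)^\alpha-8^\alpha\big)\le1/2 .
\end{equation}
Let $S$ be $k$-stable. Call an edge of $S$ \emph{regular} if neither of its two neighbors in $S$ is
more than four times as long. Charging every other edge to such a neighbor shows that the regular
edges have total length at least $c(S)/2$. For relevant $\ell$ let $E_\ell$ be the set of regular
edges of scale $\ell$, and let $Z_\ell$ be a maximal $\gamma\ell$-separated set of their ends. It
suffices to show that $|E_\ell|\le3|Z_\ell|$. Then $c(S)/2\le2c(T)+6\sum_\ell\ell|Z_\ell|$, and
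Proposition~\ref{prop:net} with a large constant $q$ completes the proof.

Assign each end of an edge of $E_\ell$ to a nearest city of $Z_\ell$. This defines \emph{cells} of
diameter at most $2\gamma\ell$, and $E_\ell$ is a multigraph on the cells. Suppose that
$|E_\ell|>3|Z_\ell|$. By Lemma~\ref{lem:moore}, this multigraph has a cycle $X$ with
$j\le2\lceil\log_2n\rceil$ edges that avoids a fixed spanning forest. Delete $X$ from $S$. In each
cell of the cycle, join the two ends of $X$ by a new edge, which is a loop if they coincide. We
obtain at most $j$ disjoint subtours that cover all cities, and we orient them.

We merge the subtours by patching, as in~\cite{Kar}. As long as there are several, some cell contains
cities of two different subtours. Otherwise the spanning forest would put the two ends of each edge
of $X$ on the same subtour, and $S$ would be disconnected. Swapping the successors of two such cities
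merges their subtours.

After fewer than $j$ swaps we have a tour. The swaps alter at most $2j$ edges. Each of these had
length at most $8\ell$ by regularity, and only its tail has moved, within one cell. So we have found
a $3j$-move, and by~\eqref{eq:gamma2} it gains at least $j\ell^\alpha/2>\sigma$. This contradicts
stability.
\end{proof}

The proof uses only 2-moves and, for each relevant scale, one move that is found by a greedy choice
of $Z_\ell$ and breadth-first search. Restricted to these moves, the heuristic runs in polynomial
time and keeps its constant ratio.

\subsection{The Ratio \texorpdfstring{$2+\varepsilon$}{2+epsilon}}

As in Section~\ref{sec:k} we compare costs below a threshold $\tau$, now with the shortest tour
$S^*$. Ball growing need no longer stop. We will see that where it fails, long pieces of $S$ can be
joined cheaply to short cycles.

\begin{proof}[Proof of Theorem~\ref{thm:metric}(b)]
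Let $\varepsilon$ be small and let $S$ be $(k,\alpha)$-optimal. The constant
$\delta\le\varepsilon$ is chosen at the end, and all $O(\cdot)$ terms without a subscript hide
absolute constants. Put
\[ \tau_0:=\varepsilon\Delta/n,\qquad\tau_1:=\varepsilon^{-1/\delta}\Delta,\qquad
   K:=\big(\varepsilon^{-1}\ln(n/\varepsilon^2)\big)^{1/\delta}. \]
Fix $\tau\in[\tau_0,\tau_1]$ and let $r:=\tau/K\le\Delta/2$. Let $S_\tau$ and $S^*_\tau$ consist of
the edges of $S$ and $S^*$ of length at most $\tau$, and put
$R:=\varepsilon(f(S_\tau)+f(S^*_\tau))+r^\delta c(S)$. We will show that
\begin{equation}\label{eq:threshold}
f(S_\tau)\le2f(S^*_\tau)+O(R)+C_\varepsilon\tau^\alpha\big(N_S(\tau)+N_{S^*}(\tau)\big),
\end{equation}
where $C_\varepsilon$ does not depend on $\delta$.

\medskip\noindent\emph{Step 1: Links.}
Mark the ends of all edges of $S$ and $S^*$ that are longer than $r$. Mark further cities so that,
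on each of the two tours, consecutive marked cities are joined by one edge longer than $r$ or by a
path of length at most $2r$. This needs $O(c(S)/r)$ marks. For each tour, join consecutive marked
cities by a \emph{link}. The links form a 4-regular multigraph. A link is \emph{long} if it stands
for a single tour edge longer than $r$. We give a link $\{u,v\}$ the weight
\[ w(u,v):=10^\delta\max\{c(u,v),r\}^\alpha+2(10^\delta-1)\big(\lambda(u)^\alpha+\lambda(v)^\alpha\big). \]
By Lemma~\ref{lem:repair}, every repair $H$ of $X$ by at most $k/4$ links satisfies
\begin{equation}\label{eq:links}
f(X)\le w(H).
\end{equation}

Delete all links that are longer than $\tau$ or have an end $v$ with $\lambda(v)>\tau$. Their number
$b_0$ is at most $8N_S(\tau)+N_{S^*}(\tau)$. In the remaining graph $\Gamma$ all weights lie between
$r^\alpha$ and $\omega:=2\tau^\alpha$. The $\lambda$-terms of all links of $\Gamma$ sum to
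$O(\delta)f(S_\tau)$. It follows that in $\Gamma$ the $S^*$-links weigh at most $f(S^*_\tau)+O(R)$,
the $S$-links that are not long weigh $O(R)$, and $\varepsilon w(\Gamma)=O(R)$. The edges of
$S_\tau$ that are not long links of $\Gamma$ cost at most $R+b_0\omega$. It remains to bound the
cost of the long $S$-links of $\Gamma$.

\medskip\noindent\emph{Step 2: Parts with small boundary.}
Let $J:=\lceil1/\varepsilon\rceil$, $\beta_J:=\varepsilon^4$, and $\beta_{j-1}:=\beta_j^2$. We
shrink $\Gamma$ in stages $j=1,2,\dots$. For a set $A$ of vertices let $\vol(A)$ be the weight of the
links of the current graph with an end in $A$. In stage $j$ we delete, as long as possible, a
nonempty set $A$ with $\vol(A)\le\omega\beta_j^{-2}$ that is left by at most
$\beta_j\vol(A)/\omega$ links.

We stop after the first stage $j$ in which the deleted links weigh at most $\varepsilon w(\Gamma)$.
Clearly $j\le J$. Let $\Gamma_1$ and $\Gamma_2$ be the graphs before and after this stage, and put
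\[ \beta:=\beta_j,\qquad\rho:=\omega\beta^{-3/2},\qquad\Lambda:=\omega\beta^{-7/4}. \]
The sets deleted before stage $j$ and the vertex set of $\Gamma_1$ partition the marked cities into
\emph{parts}. Let $b$ be the number of links that are missing in $\Gamma$ or join different parts.
Then $b\le b_0+\beta^2w(\Gamma)/\omega$, and so
\begin{equation}\label{eq:b}
\omega b\le\rho b\le\rho b_0+O(R).
\end{equation}
We discard these $b$ links.

The remaining $S^*$-links form at most $\max\{b,1\}$ components. By adding at most $b$ remaining
$S$-links we obtain a set $F$ that connects the ends of every remaining $S$-link, necessarily within
its part. We have $w(F)\le f(S^*_\tau)+O(R)+\omega b$. Write $F_A$ for the links of $F$ in a part $A$,
and $F_1$ for those in $\Gamma_1$. If $A$ was deleted before stage $j$, then the long $S$-links in
$A$ have a repair that uses each link of $F_A$ at most twice. By~\eqref{eq:links} they cost at most
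$2w(F_A)$.

\medskip\noindent\emph{Step 3: Balls in $\Gamma_2$ grow fast.}
The links of $\Gamma_1$ outside $\Gamma_2$ weigh $O(R)$, so we may assume that $\Gamma_2$ is
nonempty. Measure distances in $\Gamma_2$ by $w$, and let $g(x)$ be the volume of the closed ball of
radius $x$ around some vertex. As long as $g(x)\le\omega\beta^{-2}$, more than $\beta g(x)/\omega$
links leave this ball. A link leaves the ball for an interval of radii that is no longer than its
weight. A link that leaves at a radius in $[x+\omega,x+2\omega]$ is counted in $g(x+2\omega)$ but
not in $g(x)$. Integrating over the radius therefore gives $g(\omega)\ge\omega$, and it gives
$g(x+2\omega)\ge(1+\beta)g(x)$ as long as $g(x+2\omega)\le\omega\beta^{-2}$. As $\beta$ is small, we
conclude that $g(\rho)>\omega\beta^{-2}$.

Let $Z$ be a maximal set of vertices of $\Gamma_2$ with pairwise distance more than $3\rho$. No link
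meets two of their balls of radius $\rho$, so $|Z|\le\beta^2w(\Gamma)/\omega$. In particular
$w(\Gamma)\ge\Lambda$.

\medskip\noindent\emph{Step 4: Cycles of segments.}
The $S$-links of $\Gamma_1$ form at most $b$ paths or one cycle. Cut them into at most
$2w(\Gamma)/\Lambda+b$ pieces of weight at most $2\Lambda$. From each piece keep the \emph{segment}
between its first and its last vertex in $\Gamma_2$, if there is one. The segments contain all
$S$-links of $\Gamma_2$. Connect each end of each segment to $Z$ by a path of weight at most $3\rho$.
These paths have total weight at most $6\rho(2w(\Gamma)/\Lambda+b)=O(R+\rho b)$.

The segments are now the edges of a multigraph on $Z$. By Lemma~\ref{lem:moore}, all but $2|Z|$ of
them can be partitioned into cycles of at most $2\lceil\log_2n\rceil$ segments. The others weigh at
most $4\Lambda|Z|=O(R)$.

The $i$-th cycle gives a closed walk of links. Let $X_i$ be the set of long links on its segments,
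and let $H_i$ be the rest of the walk, as a multiset. Then $S-X_i+H_i$ has even degrees, the sets
$X_i$ are disjoint, and $\sum_iw(H_i)=O(R+\rho b)$. Let $Y_i\subseteq F_1$ be a set of minimum weight
for which $S-X_i+Y_i$ is connected. Then $H_i$ and two copies of $Y_i$ form a repair of $X_i$, so
$f(X_i)\le w(H_i)+2w(Y_i)$.

We claim that $\sum_iw(Y_i)\le w(F_1)$. Let $\kappa_x(X)+1$ be the number of components of the graph
formed by $S-X$ and the links of $F_1$ of weight at most $x$. Kruskal's algorithm shows that
$w(Y_i)=\int_0^\infty\kappa_x(X_i)\,dx$. The function $\kappa_x$ is supermodular and
$\kappa_x(\emptyset)=0$. Hence $\sum_i\kappa_x(X_i)\le\kappa_x(\bigcup_iX_i)$. This is at most the
number of links of $F_1$ heavier than $x$, because $S-\bigcup_iX_i+F_1$ is connected. Integrating
over $x$ proves the claim.

Steps 1 to 4 together give $f(S_\tau)\le2w(F)+O(R+\rho b)$. With~\eqref{eq:b} and
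$\rho\le2\tau^\alpha\beta_1^{-3/2}$ this proves~\eqref{eq:threshold}. Every link weighs at least
$r^\alpha$, and $|Y_i|\le|X_i|$. So each repair that we used has
$O_\varepsilon(K^\alpha\log n)$ links, and some $k=O_{\varepsilon,\delta}((\log n)^{2+1/\delta})$
suffices for~\eqref{eq:links}.

\medskip\noindent\emph{Step 5: Integration.}
Multiply~\eqref{eq:threshold} by $\delta\tau^{-1-\delta}$ and integrate over $[\tau_0,\tau_1]$. On
the left, each edge $e$ of length at least $\tau_0$ contributes at least $(1-\varepsilon)c(e)$, and
the other edges have total length at most $\varepsilon c(S)$. On the right, the term $r^\delta c(S)$
in $R$ contributes $\delta K^{-\delta}\ln(\tau_1/\tau_0)\,c(S)\le\varepsilon c(S)$. The last term
contributes at most $\delta C_\varepsilon(c(S)+c(S^*))$. Using~\eqref{eq:integral} for the remaining
terms and choosing $\delta\le\varepsilon/C_\varepsilon$, we obtain
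\[ (1-O(\varepsilon))\,c(S)\le(2+O(\varepsilon))\,c(S^*). \qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADDJS} {\sc I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares}, {\em On sparse
spanners of weighted graphs}, Discrete Comput. Geom., 9 (1993), pp.~81--100.

\bibitem{AKS} {\sc H.-C.~An, R.~D.~Kleinberg, and D.~B.~Shmoys}, {\em Approximation algorithms for
the bottleneck asymmetric traveling salesman problem}, in Proc. APPROX, 2010.

\bibitem{Aro} {\sc S.~Arora}, {\em Polynomial time approximation schemes for Euclidean traveling
salesman and other geometric problems}, J. ACM, 45 (1998), pp.~753--782.

\bibitem{Awe} {\sc B.~Awerbuch}, {\em Complexity of network synchronization}, J. ACM, 32 (1985),
pp.~804--823.

\bibitem{Ber} {\sc P.~Berman}, {\em A $d/2$ approximation for maximum weight independent set in
$d$-claw free graphs}, Nordic J. Comput., 7 (2000), pp.~178--184.

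\bibitem{BLW} {\sc G.~Borradaile, H.~Le, and C.~Wulff-Nilsen}, {\em Greedy spanners are optimal in
doubling metrics}, in Proc. SODA, 2019.

\bibitem{BHZ} {\sc U.~A.~Brodowsky, S.~Hougardy, and X.~Zhong}, {\em The approximation ratio of the
$k$-Opt heuristic for the Euclidean traveling salesman problem}, SIAM J. Comput., 52 (2023).

\bibitem{CKT} {\sc B.~Chandra, H.~Karloff, and C.~Tovey}, {\em New results on the old $k$-opt
algorithm for the traveling salesman problem}, SIAM J. Comput., 28 (1999), pp.~1998--2029.

\bibitem{Chr} {\sc N.~Christofides}, {\em Worst-case analysis of a new heuristic for the travelling
salesman problem}, Operations Research Forum, 3 (2022), Article 20.

\bibitem{CM} {\sc V.~Cohen-Addad and C.~Mathieu}, {\em The unreasonable success of local search:
Geometric optimization}, arXiv:1410.0553, 2014.

\bibitem{CGW} {\sc S.~P.~Coy, B.~L.~Golden, and E.~A.~Wasil}, {\em A computational study of
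smoothing heuristics for the traveling salesman problem}, European J. Oper. Res., 124 (2000),
pp.~15--27.

\bibitem{DMT} {\sc M.~D'Achille, F.~Mattesini, and D.~Trevisan}, {\em Concentration for random
Euclidean combinatorial optimization}, arXiv:2602.21851, 2026.

\bibitem{DNS} {\sc G.~Das, G.~Narasimhan, and J.~Salowe}, {\em A new way to weigh malnourished
Euclidean graphs}, in Proc. SODA, 1995.

\bibitem{ES} {\sc P.~Erd\H{o}s and H.~Sachs}, {\em Regul\"are Graphen gegebener Taillenweite mit
minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe, 12 (1963),
pp.~251--257.

\bibitem{FS} {\sc A.~Filtser and S.~Solomon}, {\em The greedy spanner is existentially optimal},
SIAM J. Comput., 49 (2020), pp.~429--447.

\bibitem{GH} {\sc J.~Gu and X.~Huang}, {\em Efficient local search with search space smoothing: A
case study of the traveling salesman problem}, IEEE Trans. Systems Man Cybernet., 24 (1994),
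pp.~728--735.

\bibitem{HZZ} {\sc S.~Hougardy, F.~Zaiser, and X.~Zhong}, {\em The approximation ratio of the 2-Opt
heuristic for the metric traveling salesman problem}, Oper. Res. Lett., 48 (2020), pp.~401--404.

\bibitem{Jon} {\sc P.~W.~Jones}, {\em Rectifiable sets and the traveling salesman problem}, Invent.
Math., 102 (1990), pp.~1--15.

\bibitem{Kar} {\sc R.~M.~Karp}, {\em A patching algorithm for the nonsymmetric traveling-salesman
problem}, SIAM J. Comput., 8 (1979), pp.~561--573.

\bibitem{KMSV} {\sc S.~Khanna, R.~Motwani, M.~Sudan, and U.~Vazirani}, {\em On syntactic versus
computational views of approximability}, SIAM J. Comput., 28 (1998), pp.~164--191.

\bibitem{Sch} {\sc R.~Schul}, {\em Subsets of rectifiable curves in Hilbert space: the analyst's
TSP}, J. Anal. Math., 103 (2007), pp.~331--375.

\bibitem{Ser} {\sc A.~Serdyukov}, {\em O nekotorykh ekstremal'nykh obkhodakh v grafakh},
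Upravlyaemye sistemy, 17 (1978), pp.~76--79.

\bibitem{Zho} {\sc X.~Zhong}, {\em On the approximation ratio of the $k$-Opt and Lin-Kernighan
algorithm}, arXiv:1909.12755, 2019.

\end{thebibliography}
\end{document}
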